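\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}_s}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Phase Retrieval from Sampled Cauchy Wavelet Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analytic signal is determined, up to a global phase, by the magnitude of its Cauchy wavelet transform at all times and a discrete set of scales. We settle the question whether this remains true when time is sampled as well, on a sufficiently fine hyperbolic lattice.

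The answer is negative in a strong sense. For every order of the wavelet and every hyperbolically separated sampling set, there are two nonzero orthogonal signals with the same sampled magnitudes. Moreover, the signals that are not determined by their samples are dense.

On the other hand, uniqueness is restored if each point $\lambda$ of a sufficiently fine lattice is replaced by a small triangle, and we find the critical size of these triangles. If $d(\lambda)$ is the hyperbolic distance from $\lambda$ to a base point, then triangles of size at most $c/\sqrt{d(\lambda)}$ determine every signal, while triangles of size at least $C/\sqrt{d(\lambda)}$ do not. In particular, we obtain frames of Cauchy wavelets that do phase retrieval without any band limitation.
\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}
Let $\mathcal H$ be the space of \emph{analytic signals}, that is, of $f\in L^2(\R)$ with $\widehat f$ supported in $[0,\infty)$. A real-valued signal is equivalent to its analytic part, so this is the usual setting in audio processing. Fix $s>0$. The Cauchy wavelet of order $s$ is given by $\widehat\psi(\omega)=\omega^se^{-2\pi\omega}\chi_{\omega>0}$, and its wavelet transform is
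\[
W_\psi f(\zeta):=y^{-1/2}\int_\R f(t)\,\overline{\psi\big((t-x)/y\big)}\,dt,
\qquad \zeta=x+\i y\in\C_+ .
\]
We say that $\Gamma\subset\C_+$ \emph{does phase retrieval} if, for all $f,g\in\mathcal H$,
\[
|W_\psi f|=|W_\psi g|\ \text{ on }\Gamma
\quad\Longrightarrow\quad g=e^{\i\alpha}f\ \text{ for some }\alpha\in\R .
\]

The upper half-plane $\C_+$ carries the hyperbolic metric $|d\zeta|/y$. We write $d(\zeta)$ for the distance from $\zeta$ to $\i$. A set is \emph{separated} if the hyperbolic distances between its distinct points are bounded below. The standard examples are the lattices
\[
\Lambda(a,b):=\{a^j(bk+\i):\ j,k\in\Z\},\qquad a>1,\ b>0 .
\]
By a theorem of Seip \cite{Seip}, the wavelets indexed by $\Lambda(a,b)$ form a frame of $\mathcal H$ exactly when $b\log a<2\pi/s$. The problem treated here is the phaseless counterpart: \emph{does $\Lambda(a,b)$, or any other separated set, do phase retrieval once it is fine enough?}

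\subsection{Phase Retrieval from Samples}
We recall the closest results.
\begin{itemize}
\item Mallat and Waldspurger \cite{MW} proved that $\Gamma=\{x+\i a^j:\ x\in\R,\ j\in\Z\}$ does phase retrieval. Their argument needs the magnitudes on entire lines.

\item Alaifari, Bartolucci and Wellershoff obtained uniqueness from sampled Cauchy wavelet magnitudes for \emph{bandlimited} signals \cite{ABW1}. In \cite{ABW2} they removed the band limitation for real-valued signals and three real-valued wavelets, so that only signs are lost.

\item For the short-time Fourier transform no lattice does phase retrieval. This is due to Alaifari and Wellershoff \cite{AW} for the Gaussian window and to Grohs and Liehr \cite{GL} in general. Their constructions use the fact that a Euclidean lattice lies on equidistant parallel lines.

\item For the Gaussian window, Grohs, Liehr and Rathmair \cite{GLR} recovered uniqueness by sampling on three very close, non-collinear perturbations of a lattice. The idea of sampling on small triangles is theirs.
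\end{itemize}
To our knowledge, the question of Section 1.1 has remained open for one Cauchy wavelet and unrestricted $f,g\in\mathcal H$.

\subsection{Two Observations}
Our starting point is the work of Alaifari, Daubechies, Grohs and Yin \cite{ADGY} on the stability of phase retrieval from continuous measurements; see \cite{GR,FG} for later developments. That paper does not consider sampling of the Cauchy wavelet transform, but two of its observations bear on our problem.
\begin{enumerate}
\item If the measurements $F,G$ are holomorphic up to a common factor, then their quotient $H$ satisfies $|\nabla|H||=|H'|$ by the Cauchy--Riemann equations \cite[Lemma 4.1]{ADGY}. A quotient whose modulus hardly varies therefore hardly varies at all. We use a finite-difference form of this identity, for which three points suffice.
\item The modulus loses control of the phase when the measurements split into components joined by regions where they are very small. Each component can then carry its own phase. We show that on a separated set this approximate ambiguity can be made exact.
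\end{enumerate}

\subsection{Uniqueness and Non-Uniqueness}
Our first result answers the question of Section 1.1.

\begin{theorem}\label{thm:sep}
Let $s>0$. No separated set $\Gamma\subset\C_+$ does phase retrieval; in particular no lattice $\Lambda(a,b)$ does. More precisely, for every separated $\Gamma$ the following hold.
\begin{enumerate}
\item[(a)] Every nonempty open subset of $\mathcal H$ contains linearly independent $f,g$ with $|W_\psi f|=|W_\psi g|$ on $\Gamma$.
\item[(b)] There are nonzero orthogonal $f,g\in\mathcal H$ with $|W_\psi f|=|W_\psi g|$ on $\Gamma$.
\end{enumerate}
\end{theorem}

No arithmetic structure of $\Gamma$ is involved, so jittering a lattice does not help as long as the result stays separated. The second result measures how much separation has to be given up.

\begin{theorem}\label{thm:tri}
Let $s>0$ and $\Lambda=\Lambda(a,b)$ with $b\log a<2\pi/(4s+1)$. There are constants $\delta_0,c,C>0$, depending only on $a,b,s$, with the following property. Let $0<\delta_\lambda\le\delta_0$ for $\lambda\in\Lambda$, and put
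\[
\Gamma:=\bigcup_{\lambda\in\Lambda}\{\lambda,\ \lambda+\delta_\lambda\Im\lambda,\ \lambda+\i\,\delta_\lambda\Im\lambda\}.
\]
\begin{enumerate}
\item[(i)] If $\delta_\lambda\le c/\sqrt{d(\lambda)}$ for all but finitely many $\lambda$, then $\Gamma$ does phase retrieval.
\item[(ii)] If $\delta_\lambda\ge C/\sqrt{d(\lambda)}$ for all but finitely many $\lambda$, then $\Gamma$ does not do phase retrieval, and (a), (b) of Theorem \ref{thm:sep} hold for $\Gamma$.
\end{enumerate}
\end{theorem}

For small $\delta_0$ the set $\Gamma$ is a union of three separated sets and contains $\Lambda$. Part (i) thus provides \emph{frames} of Cauchy wavelets that do phase retrieval on all of $\mathcal H$. For bounded $x$ and $y\to0$ we have $d(x+\i y)=\log(1/y)+O(1)$, so the triangles need to shrink only very slowly with the scale. Both theorems are special cases of Theorem \ref{thm:main}, which allows arbitrary separated centres and arbitrary non-degenerate triangles.

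\subsection{Proof Strategy}
After a change of variables, $f$ and $g$ become functions $F$ and $G$ in a Bergman space of the unit disc.
\begin{itemize}
\item Suppose $H=G/F$ is nonconstant and unimodular at the vertices of a triangle of size $\delta$. By the first observation, $H'/H$ cannot be nearly constant there. Hence $F$, $G$ or their Wronskian has a zero nearby or a logarithmic derivative of size at least about $1/\delta$.
\item Jensen's formula limits the number of zeros. At most of the other triangles at distance about $L$ from the origin, the logarithmic derivative is only $O(\sqrt L)$. This yields uniqueness.
\item For the counterexamples we construct a holomorphic $h$ with $\Im h\in\pi\Z$ at all sampling points, one dyadic annulus at a time. There are far too many points for linear interpolation with controlled growth. However, we interpolate only modulo $\pi$, so the error inherited from earlier annuli is always bounded.
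\item The function $e^h$ is then real at the sampling points but may grow quickly. A $\dbar$ estimate provides $Q$ such that $Q$ and $Qe^h$ both lie in the Bergman space, and we take $Q(1\pm\i e^h)$. Pairs of this form, with $h$ linear, underlie the Gabor counterexamples of \cite{AW}.
\end{itemize}
The square root in Theorem \ref{thm:tri} has the same origin as the one in Makarov's law of the iterated logarithm \cite{Mak}, although we use no probability.

\subsection{Outline}
Section \ref{sec:prep} collects the tools. Section \ref{sec:main} states the general result, Theorem \ref{thm:main}, and derives Theorems \ref{thm:sep} and \ref{thm:tri} from it. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Preparatory Results}\label{sec:prep}
Let $\D$ be the unit disc and $dA$ the area measure. We put
\[
\ell(z):=\log\frac1{1-|z|^2},\qquad m_\xi(z):=\frac{z-\xi}{1-\bar\xi z},
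\]
so that $(1-|z|^2)|\dbar\ell|\le1$ and $(1-|z|^2)^2\partial\dbar\ell=1$.

\subsection{Bergman Spaces}\label{sec:bergman}
Let $\A$ be the Hilbert space of holomorphic functions on $\D$ with
\[
\|F\|^2:=\int_\D|F|^2(1-|z|^2)^{2s-1}\,dA<\infty .
\]
Polynomials are dense in $\A$. By Plancherel's theorem, $W_\psi f(\zeta)=y^{s+1/2}F_+(\zeta)$, where
\[
F_+(\zeta)=\int_0^\infty\widehat f(\omega)\,\omega^se^{2\pi\i\zeta\omega}\,d\omega .
\]
The Paley--Wiener theorem for Bergman spaces \cite{DGM} states that $f\mapsto F_+$ is a multiple of a unitary map from $\mathcal H$ onto the space of holomorphic functions in $L^2(\C_+,y^{2s-1}dx\,dy)$. Put $z=(\zeta-\i)/(\zeta+\i)$ and $F(z):=(1-z)^{-2s-1}F_+(\zeta)$. Then $f\mapsto F$ is a multiple of a unitary map from $\mathcal H$ onto $\A$, and
\begin{equation}\label{eq:transfer}
|W_\psi f(\zeta)|=(1-|z|^2)^{s+1/2}|F(z)|,\qquad d(\zeta)=\ell(z)+2\log(1+|z|).
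\end{equation}

For $F=\sum a_nz^n$, the quantity $\|F\|^2$ is comparable to $\sum|a_n|^2(n+1)^{-2s}$. Hence the quadratic means of $F$ and $F'$ over $|z|=r$ are $O((1-r)^{-s})$ and $O((1-r)^{-s-1})$. Their maxima are $O((1-r)^{-s-1/2})$ and $O((1-r)^{-s-3/2})$.

Let $F,G\in\A$ and let $\Omega:=FG'-F'G$ be their Wronskian. It follows that
\begin{equation}\label{eq:growth}
|F|+|G|+|\Omega|=O\big(e^{(2s+2)\ell}\big).
\end{equation}
Write $\mathcal M_r(\Phi)$ for the mean of $\log|\Phi|$ over $|z|=r$. The Cauchy--Schwarz inequality and the concavity of the logarithm give, as $r\to1$,
\begin{equation}\label{eq:means}
\mathcal M_r(F),\ \mathcal M_r(G)\le s\,\ell(r)+O(1),\qquad
\mathcal M_r(\Omega)\le(2s+1)\ell(r)+O(1).
\end{equation}

\subsection{Separated Sets and Triangles}
\begin{definition}
Let $0<\eta\le1/8$. A set $\Lambda\subset\D$ is \emph{$\eta$-separated} if the discs
\[
B_\lambda:=\{z:\ |z-\lambda|<\eta(1-|\lambda|^2)\},\qquad\lambda\in\Lambda,
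\]
are pairwise disjoint. Its \emph{density} is
\[
D(\Lambda):=\limsup_{r\to1}\frac1{\ell(r)}\sum_{\lambda\in\Lambda,\ |\lambda|\le r}(1-|\lambda|).
\]
For $0<\delta<1/2$, a \emph{$\delta$-triangle at $\lambda$} is a set
\[
\{\lambda,\ \lambda+\delta(1-|\lambda|^2)v_1,\ \lambda+\delta(1-|\lambda|^2)v_2\},
\qquad |v_1|,|v_2|\le1,\quad |\Im(v_1\bar v_2)|\ge\tfrac15 .
\]
\end{definition}

Every hyperbolically separated set is $\eta$-separated for all small $\eta$. In the rest of this section $\Lambda$ is $\eta$-separated, and $\theta B_\lambda$ denotes the concentric disc with $\theta$ times the radius of $B_\lambda$. For $\xi\in B_\lambda$ and $z\in\D$, both ratios
\begin{equation}\label{eq:compare}
\frac{1-|\xi|}{1-|\lambda|}\quad\text{and}\quad\frac{|1-\bar\xi z|}{|1-\bar\lambda z|}
\qquad\text{lie in }[1-2\eta,\,1+2\eta].
\end{equation}
Integrating $(1-|z|)^{-2}$ and $(1-|z|)^{-1}$ over the disjoint discs $B_\lambda$, we obtain
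\begin{equation}\label{eq:count}
\#\{\lambda\in\Lambda:|\lambda|\le r\}\le\frac{C_\eta}{1-r},\qquad
\sum_{\lambda\in\Lambda,\ |\lambda|\le r}(1-|\lambda|)\le C_\eta\,(1+\ell(r)).
\end{equation}

\begin{lemma}\label{lem:zeros}
Let $\Phi\not\equiv0$ be holomorphic on $\D$ with $\mathcal M_r(\Phi)\le\sigma\ell(r)+O(1)$. Let $Y_r$ be the set of $\lambda\in\Lambda$ with $|\lambda|\le r$ for which $\Phi$ has a zero in $B_\lambda$. Then
\[
\sum_{\lambda\in Y_r}(1-|\lambda|)\le\frac{\sigma}{1-2\eta}\,\ell(r)+O(1).
\]
\end{lemma}
\begin{proof}
Since $\log(r/t)\ge r-t$ for $0<t\le r<1$, Jensen's formula gives $\sum_\xi(r-|\xi|)_+\le\sigma\ell(r)+O(1)$, where $\xi$ runs over the zeros of $\Phi$. A zero $\xi\in B_\lambda$ satisfies
\[
(1-2\eta)(1-|\lambda|)\le(r-|\xi|)_++(1-r).
\]
Different $\lambda$ give different zeros. Sum over $Y_r$ and use \eqref{eq:count}.
\end{proof}

\subsection{The Logarithmic Derivative}
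The next lemma produces the square root in the uniqueness theorem. Its proof adapts the classical device of estimating the gradient of the logarithm of a positive supersolution \cite{Mos}.

\begin{lemma}\label{lem:logder}
Let $\Phi\not\equiv0$ be holomorphic on $\D$ with $|\Phi|=O(e^{\beta\ell})$, where $\beta>0$. Let $K>0$ and write $L=\ell(r)$. Let $X_r(\Phi,K)$ be the set of $\lambda\in\Lambda$ with $4(1-r)\le1-|\lambda|\le1/2$ such that $\Phi$ has no zero in $B_\lambda$ and
\[
(1-|\lambda|^2)\,\Big|\frac{\Phi'(z)}{\Phi(z)}\Big|\ge K\sqrt L\qquad\text{for some }z\in\tfrac12B_\lambda .
\]
Then, for all $r$ close enough to $1$,
\[
\sum_{\lambda\in X_r(\Phi,K)}(1-|\lambda|)\le C_{\beta,\eta}\,K^{-2/3}L .
\]
\end{lemma}
\begin{proof}
Constants $c,C$ depend only on $\beta$ and $\eta$. Dividing $\Phi$ by $z^m$ changes $\Phi'/\Phi$ by at most $4m$ on the discs in question. After replacing $K$ by $K/2$ we may therefore assume $\Phi(0)\ne0$. For $r$ close to $1$, the superharmonic function
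\[
w:=(\beta+2)L-\log|\Phi|
\]
satisfies $w\ge L$ on $|z|\le r$ and $w(0)\le(\beta+3)L$. Write $X=X_r(\Phi,K)$. For $\lambda\in X$ we have $r-|z|\ge(1-|\lambda|)/2$ on $B_\lambda$, and $w$ is positive and harmonic on $B_\lambda$.

The mean of $w$ over $B_\lambda$ is $w(\lambda)$, and its means over circles about the origin are at most $w(0)$. Hence
\begin{equation}\label{eq:first}
\sum_{\lambda\in X}(1-|\lambda|)\,w(\lambda)\le C\int_{|z|<r}\frac{w\,dA}{1-|z|^2}\le C\pi L\,w(0)\le CL^2 .
\end{equation}

The function $\log w$ is also superharmonic near $\{|z|\le r\}$. Away from the zeros of $\Phi$, the Cauchy--Riemann equations give
\[
-\Delta\log w=\frac{|\nabla w|^2}{w^2}=\frac{|\Phi'/\Phi|^2}{w^2}.
\]
The Poisson--Jensen formula for $\log w$ at the origin therefore yields
\begin{equation}\label{eq:cacc}
\int_{|z|<r}(r-|z|)\,\frac{|\Phi'/\Phi|^2}{w^2}\,dA\le2\pi\big(\log w(0)-\log L\big)\le C .
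\end{equation}
Let $\lambda\in X$. Harnack's inequality gives $w\le7w(\lambda)$ on $\frac34B_\lambda$. The sub-mean value property of $|\Phi'/\Phi|^2$ gives $\int_{\frac34B_\lambda}|\Phi'/\Phi|^2\,dA\ge cK^2L$. Inserting both facts in \eqref{eq:cacc}, we find
\begin{equation}\label{eq:second}
\sum_{\lambda\in X}\frac{1-|\lambda|}{w(\lambda)^2}\le\frac{C}{K^2L}.
\end{equation}
By H\"older's inequality, \eqref{eq:first} and \eqref{eq:second},
\[
\sum_{\lambda\in X}(1-|\lambda|)\le(CL^2)^{2/3}\Big(\frac C{K^2L}\Big)^{1/3}=CK^{-2/3}L .\qedhere
\]
\end{proof}

\subsection{Interpolation on One Annulus}
Let $T_\lambda$ be a $\delta_\lambda$-triangle at $\lambda$ for each $\lambda\in\Lambda$. For $k\ge0$ define the finite sets
\[
\Lambda_k:=\{\lambda\in\Lambda:\ 2^{-k-1}<1-|\lambda|^2\le2^{-k}\},\qquad
T^k:=\bigcup_{\lambda\in\Lambda_k}T_\lambda .
\]
We use cardinal functions of a kind familiar from interpolation by bounded holomorphic functions \cite[Chapter VII]{Gar}. What matters is that the constants do not depend on $k$.

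\begin{lemma}\label{lem:interp}
There are $\delta_0\in(0,\eta/2]$ and $C_\eta$, depending only on $\eta$, with the following property. Suppose that $\delta_\lambda\le\delta_0$ for all $\lambda\in\Lambda$, and that $1/\delta_\lambda\le M$ for $\lambda\in\Lambda_k$. Then for every $t:T^k\to[-\pi,\pi]$ there is a holomorphic $h$ on $\D$ with
\[
h=0\ \text{ on }T^0\cup\dots\cup T^{k-1},\qquad \Im h=t\ \text{ on }T^k,
\]
such that, with $x:=2^k(1-|z|)$,
\begin{equation}\label{eq:hk}
|h(z)|\le\frac{C_\eta M}{1+x},\qquad (1-|z|^2)|h'(z)|\le C_\eta M\min\{x,1/x\}.
\end{equation}
\end{lemma}
\begin{proof}
Implicit constants depend only on $\eta$. Put $\kappa_\lambda(z):=(1-|\lambda|^2)^2/|1-\bar\lambda z|^2\le4$. The discs $B_\mu$, $\mu\in\Lambda_j$, are disjoint, have area comparable to $4^{-j}$, and lie in an annulus on which $1-|\xi|$ is comparable to $2^{-j}$. Moreover $\int_0^{2\pi}|1-\rho e^{-\i\theta}z|^{-2}d\theta=2\pi/(1-\rho^2|z|^2)$. By \eqref{eq:compare} we obtain
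\begin{equation}\label{eq:sum}
\sum_{\mu\in\Lambda_j}\kappa_\mu(z)\lesssim\sum_{\mu\in\Lambda_j}\int_{B_\mu}\frac{dA(\xi)}{|1-\bar\xi z|^2}\lesssim\frac1{1+2^j(1-|z|)} .
\end{equation}
Let $Z:=T^0\cup\dots\cup T^k$. Since $T_\mu\subset B_\mu$, \eqref{eq:compare} and \eqref{eq:sum} give
\begin{equation}\label{eq:bl}
\sum_{\xi\in Z}|m_\xi'(z)|=\sum_{\xi\in Z}\frac{1-|\xi|^2}{|1-\bar\xi z|^2}\lesssim\sum_{j\le k}2^j\lesssim2^k\qquad(z\in\D).
\end{equation}

For $\lambda\in\Lambda_k$ let $b_\lambda:=\prod_{\xi\in Z\setminus T_\lambda}m_\xi$. Then $|b_\lambda|\le1$ and $|b_\lambda'|\lesssim2^k$. Every $\xi$ in this product lies outside $B_\lambda$, so $|m_\xi(\lambda)|\ge\eta/(1+\eta)$. Consequently
\[
-\log|b_\lambda(\lambda)|\lesssim\sum_{\xi\in Z\setminus T_\lambda}\big(1-|m_\xi(\lambda)|^2\big)
\le(1-|\lambda|^2)\sum_{\xi\in Z}|m_\xi'(\lambda)|\lesssim1 .
\]
The function
\[
E_\lambda(z):=\frac{b_\lambda(z)}{b_\lambda(\lambda)}\Big(\frac{1-|\lambda|^2}{1-\bar\lambda z}\Big)^2
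\]
thus vanishes on $Z\setminus T_\lambda$, equals $1$ at $\lambda$, and satisfies $|E_\lambda|+2^{-k}|E_\lambda'|\lesssim\kappa_\lambda$.

Write $\delta=\delta_\lambda$ and let $z_j=\lambda+\delta(1-|\lambda|^2)v_j$, $j=1,2$, be the other vertices of $T_\lambda$. We have $E_\lambda(z_j)=1+O(\delta)$ and $m_\lambda(z_j)=\delta v_j/(1-\bar\lambda\delta v_j)$. Hence
\[
u_j:=\delta^{-1}m_\lambda(z_j)E_\lambda(z_j)=v_j+O(\delta).
\]
Choose $\delta_0$ so small that $|u_j|\le2$ and $|\Im(u_1\bar u_2)|\ge1/10$. The real-linear map $q\mapsto(\Im(qu_1),\Im(qu_2))$ then has a bounded inverse. So there is $q_\lambda\in\C$ with $|q_\lambda|\lesssim1/\delta$ such that
\[
P_\lambda:=\big(\i\,t(\lambda)+q_\lambda m_\lambda\big)E_\lambda
\]
has imaginary part $t$ at $z_1$ and $z_2$. The same holds at $\lambda$, since $m_\lambda(\lambda)=0$.

Put $h:=\sum_{\lambda\in\Lambda_k}P_\lambda$. It satisfies the interpolation conditions. Since $|m_\lambda|\le1$ and $|m_\lambda'|\lesssim2^k$, \eqref{eq:sum} gives $|h|+2^{-k}|h'|\lesssim M/(1+x)$. This proves the first bound in \eqref{eq:hk} and shows that $(1-|z|^2)|h'|\lesssim Mx$. Cauchy's estimate on the disc of radius $(1-|z|)/2$ about $z$, applied to the first bound, gives $(1-|z|^2)|h'|\lesssim M/x$.
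\end{proof}

\subsection{A Weighted \texorpdfstring{$\dbar$}{d-bar} Estimate}
The last tool is a one-variable case of the estimates of H\"ormander \cite{Hor} and Berndtsson--Charpentier \cite{BC}. We include the short proof.

\begin{lemma}\label{lem:dbar}
Let $\varphi$ be smooth and real on $\D$ with $(1-|z|^2)^2\partial\dbar\varphi\le s/2$, and put $\varrho:=e^{2\varphi}(1-|z|^2)^{2s-1}$. For every $g\in C_c^\infty(\D)$ there is $u$ with $\dbar u=g$ in the sense of distributions and
\[
\int_\D|u|^2\varrho\,dA\le\big(\sqrt{1+s}-1\big)^{-2}\int_\D|g|^2(1-|z|^2)^2\varrho\,dA .
\]
\end{lemma}
\begin{proof}
Let $\Psi:=-2\varphi+(2s+1)\ell$, so that $(1-|z|^2)^2\partial\dbar\Psi\ge1+s$. For $v_1\in C_c^\infty(\D)$, integration by parts gives
\[
\int|\dbar v_1|^2e^\Psi=\int|\partial v_1+v_1\partial\Psi|^2e^\Psi+\int|v_1|^2(\partial\dbar\Psi)e^\Psi
\ge(1+s)\int\frac{|v_1|^2e^\Psi}{(1-|z|^2)^2}.
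\]
Given $v\in C_c^\infty(\D)$, put $v_1=ve^{-\ell}$. Then
\[
|v|^2/\varrho=|v_1|^2e^\Psi,\qquad|\dbar v|^2/\varrho=|\dbar v_1+v_1\dbar\ell|^2e^\Psi .
\]
Since $(1-|z|^2)|\dbar\ell|\le1$, the triangle inequality yields
\[
\|\dbar v\|_{L^2(1/\varrho)}\ge\big(\sqrt{1+s}-1\big)\,\big\|v/(1-|z|^2)\big\|_{L^2(1/\varrho)} .
\]
Thus $\dbar v\mapsto-\int gv\,dA$ is a well-defined functional on a subspace of $L^2(1/\varrho)$. Its norm is at most $(\sqrt{1+s}-1)^{-1}\|(1-|z|^2)g\|_{L^2(\varrho)}$. By the Hahn--Banach and Riesz theorems it equals $\int u\,\dbar v\,dA$ for some $u\in L^2(\varrho)$ obeying the same bound. This says that $\dbar u=g$.
\end{proof}

\section{Phase Retrieval from Samples of Holomorphic Functions}\label{sec:main}
We can now state the general result.

\begin{theorem}\label{thm:main}
Let $s>0$ and let $\Lambda\subset\D$ be infinite and $\eta$-separated. For each $\lambda\in\Lambda$ let $T_\lambda$ be a $\delta_\lambda$-triangle at $\lambda$, and put $T:=\bigcup_\lambda T_\lambda$.
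\begin{enumerate}
\item[(i)] Suppose that $D(\Lambda)>4s+1$. There is $c>0$, depending only on $s$, $\eta$ and $D(\Lambda)$, with the following property. If $\delta_\lambda\le c/\sqrt{\ell(\lambda)}$ for all but finitely many $\lambda$, and if $F,G\in\A$ satisfy $|F|=|G|$ on $T$, then $G=e^{\i\alpha}F$ for some $\alpha\in\R$.
\item[(ii)] There are $\delta_0>0$, depending only on $\eta$, and $C>0$, depending only on $s$ and $\eta$, with the following property. Suppose that $\delta_\lambda\le\delta_0$ for all $\lambda$ and that $\delta_\lambda\ge C/\sqrt{\ell(\lambda)}$ for all but finitely many $\lambda$. Then every nonempty open subset of $\A$ contains linearly independent $F,G$ with $|F|=|G|$ on $T$. There are also nonzero orthogonal $F,G\in\A$ with $|F|=|G|$ on $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $1/\sqrt{\ell(\lambda)}$ is sharp, but we do not claim that $c$, $C$ or the density bound $4s+1$ are optimal. Part (i) is a uniqueness statement and makes no assertion about stability. The proofs rely on holomorphy and do not cover other wavelets.
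\end{remark}

We postpone the proof to Section \ref{sec:proof} and first deduce the results of the introduction. Throughout, $\mathcal H$ is identified with $\A$ as in Section \ref{sec:bergman}.

\subsection{Example I: Separated Sets}
\begin{proof}[Proof of Theorem \ref{thm:sep}]
Adding points if necessary, we may assume that $\Gamma$ is infinite. Its image $\Lambda\subset\D$ is $\eta$-separated for some $\eta$. Attach a $\delta_0$-triangle to each point of $\Lambda$. Only finitely many $\lambda$ have $\ell(\lambda)<(C/\delta_0)^2$, so Theorem \ref{thm:main}(ii) applies. Since $\Lambda\subset T$, both assertions follow from \eqref{eq:transfer}.
\end{proof}

\subsection{Example II: Triangles on a Lattice}
\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $\Lambda'$ be the image of $\Lambda(a,b)$ under $z(\zeta)=(\zeta-\i)/(\zeta+\i)$. It is $\eta$-separated for some $\eta$ depending on $a$ and $b$. We have
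\[
1-|z|\ge\frac{1-|z|^2}2=\frac{2y}{x^2+(1+y)^2}.
\]
Fix $R>0$ and consider the lattice points with $|x|\le R$ and $y=a^{-j}$, $j\ge0$. They satisfy $\ell(z)\le j\log a+\log(R^2+4)$. In the $j$th row they have spacing $by$, so the sum of $2y/(x^2+(1+y)^2)$ over them is a Riemann sum, which tends to $(4/b)\arctan R$ as $j\to\infty$. Hence $D(\Lambda')\ge4\arctan R/(b\log a)$. Letting $R\to\infty$ gives
\[
D(\Lambda')\ge\frac{2\pi}{b\log a}>4s+1 .
\]

Next, for $\nu\in\{1,\i\}$ a direct computation gives
\[
\frac{z(\zeta+\nu\delta y)-z(\zeta)}{\delta(1-|z(\zeta)|^2)}
=\frac{\i\nu}2\cdot\frac{\overline{\zeta+\i}}{\zeta+\i}\cdot\Big(1+\frac{\nu\delta y}{\zeta+\i}\Big)^{-1}.
\]
For $\delta\le1/20$ the last factor differs from $1$ by at most $1/19$. The triples in Theorem \ref{thm:tri} are therefore mapped to $\delta_\lambda$-triangles. Finally, $d/\ell\to1$ at infinity by \eqref{eq:transfer}. Both parts now follow from Theorem \ref{thm:main}, after adjusting the constants.
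\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The uniqueness part rests on the following three-point version of the identity $|\nabla|H||=|H'|$ from \cite{ADGY}.

\begin{lemma}\label{lem:key}
Let $B$ be the closed disc with centre $\lambda$ and radius $t$. Let $H$ be holomorphic near $B$, with $H$ and $H'$ zero-free on $B$. Suppose that $|H|=1$ at $\lambda$, $\lambda+tv_1$ and $\lambda+tv_2$, where $|v_j|\le1$ and $|\Im(v_1\bar v_2)|\ge1/5$. Then $g:=H'/H$ satisfies
\[
\max_B\Big|\frac{g'}{g}\Big|>\frac1{20t}.
\]
\end{lemma}
\begin{proof}
Suppose not. Then $|g(z)/g(\lambda)-1|\le e^{1/20}-1<1/15$ on $B$. By the Cauchy--Riemann equations, the derivative of $\log|H|$ in the direction $v$ is $\Re(gv)$. Hence
\[
\int_0^1\Re\big(g(\lambda+\sigma tv_j)\,v_j\big)\,d\sigma=0,\qquad j=1,2 .
\]
With $\nu:=g(\lambda)/|g(\lambda)|$ this gives $|\Re(\nu v_j)|\le1/15$. Therefore
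\[
|\Im(v_1\bar v_2)|=|\Im(\nu v_1\,\overline{\nu v_2})|\le|\Re(\nu v_1)|+|\Re(\nu v_2)|\le\tfrac2{15},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Decreasing $\eta$, we may assume that
\begin{equation}\label{eq:gap}
\gamma:=D(\Lambda)-\frac{4s+1}{1-2\eta}>0 .
\end{equation}

\textbf{Step 1.} We first dispose of the degenerate cases. If $F\equiv G\equiv0$ there is nothing to prove, so by symmetry let $F\not\equiv0$. By Lemma \ref{lem:zeros}, \eqref{eq:means} and \eqref{eq:gap}, $F$ does not vanish on all of $\Lambda$. If $\Omega=FG'-F'G\equiv0$, then $G$ is a constant multiple of $F$. Evaluating at a point of $\Lambda$ where $F\neq0$ shows that the constant has modulus one.

From now on we assume $\Omega\not\equiv0$, so that $FG\Omega\not\equiv0$, and we derive a contradiction.

\textbf{Step 2.} Let $0<\theta<1$, let $r$ be close to $1$, and put $L=\ell(r)$. We discard three groups of points $\lambda\in\Lambda$ with $|\lambda|\le r$, and bound the sum of $1-|\lambda|$ over each group.
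\begin{itemize}
\item The points with $1-|\lambda|<4(1-r)$ contribute $O(1)$, by \eqref{eq:count}.
\item The points with $\ell(\lambda)<\theta L$ contribute at most $C_\eta(1+\theta L)$, by \eqref{eq:count}.
\item The points for which $FG\Omega$ has a zero in $B_\lambda$ contribute at most $\frac{4s+1}{1-2\eta}L+O(1)$, by Lemma \ref{lem:zeros} and \eqref{eq:means}.
\end{itemize}

\textbf{Step 3.} Let $\lambda$ be one of the remaining points. For $r$ close to $1$ we have $|\lambda|\ge1/2$ and $\delta_\lambda\le c/\sqrt{\theta L}<\eta/2$. The function $H:=G/F$ is holomorphic on $B_\lambda$ and unimodular on $T_\lambda$. Both $H$ and $H'=\Omega/F^2$ are zero-free on $B_\lambda$. For $g=H'/H=\Omega/(FG)$ we have
\[
\frac{g'}g=\frac{\Omega'}\Omega-\frac{F'}F-\frac{G'}G .
\]
Apply Lemma \ref{lem:key} with $t=\delta_\lambda(1-|\lambda|^2)$. It yields $\Phi\in\{F,G,\Omega\}$ and $z\in\frac12B_\lambda$ with
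\[
(1-|\lambda|^2)\Big|\frac{\Phi'(z)}{\Phi(z)}\Big|\ge\frac1{60\,\delta_\lambda}\ge K\sqrt L,
\qquad K:=\frac{\sqrt\theta}{60\,c}.
\]
Thus $\lambda\in X_r(\Phi,K)$. By \eqref{eq:growth} and Lemma \ref{lem:logder}, the remaining points contribute at most $C_{s,\eta}K^{-2/3}L$.

\textbf{Step 4.} Add the four contributions, divide by $L$ and let $r\to1$. This gives
\[
\gamma\le C_\eta\,\theta+C_{s,\eta}\big(60\,c/\sqrt\theta\big)^{2/3}.
\]
The constants do not depend on $F$ and $G$. Choosing first $\theta$ and then $c$ small enough, we obtain a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\delta_0$ from Lemma \ref{lem:interp} and put $\tau:=s/6$. For $\lambda\in\Lambda_k$ and $k\ge3$ we have $\ell(\lambda)<(k+1)\log2\le k$. Hence, for all large $k$,
\begin{equation}\label{eq:Mk}
1/\delta_\lambda\le\sqrt k/C\qquad(\lambda\in\Lambda_k).
\end{equation}
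Let $N$ be so large that \eqref{eq:Mk} holds for $k\ge N$, and such that both $\Lambda_N$ and some earlier $\Lambda_j$ are nonempty. Since $\Lambda$ is infinite, there are arbitrarily large such $N$.

\textbf{Step 1.} We construct a function whose imaginary part lies in $\pi\Z$ on $T$. Let $h_N$ be given by Lemma \ref{lem:interp} with $k=N$ and $t\equiv\pi$. Suppose that $h_N,\dots,h_{k-1}$ have been chosen. Pick $t:T^k\to[-\pi,\pi]$ with
\[
t+\Im(h_N+\dots+h_{k-1})\in\pi\Z\quad\text{on }T^k,
\]
and let $h_k$ be given by Lemma \ref{lem:interp}, with $M=\sqrt k/C$. If $\Lambda_k$ is empty, take $h_k=0$.

By \eqref{eq:hk}, the series $h:=\sum_{k\ge N}h_k$ converges locally uniformly. Each $h_k$ vanishes on $T^j$ for $j<k$, so
\begin{equation}\label{eq:real}
\Im h\in\pi\Z\quad\text{on }T .
\end{equation}
Moreover $h$ is not constant, since $\Im h=\pi$ on $T^N$ and $h=0$ on $T^j$ for $j<N$. Summing the second bound in \eqref{eq:hk} gives
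\[
(1-|z|^2)|h'(z)|\le\frac{C_\eta}{C}\sum_{k\ge1}\sqrt k\,\min\Big\{2^k(1-|z|),\frac{1}{2^k(1-|z|)}\Big\}
\le\frac{C_\eta'}{C}\sqrt{1+\ell(z)} .
\]
We now fix $C:=C_\eta'/(2\tau)$, so that
\begin{equation}\label{eq:bloch}
(1-|z|^2)|h'(z)|\le2\tau\sqrt{1+\ell(z)} .
\end{equation}
Summing the first bound in \eqref{eq:hk} gives
\begin{equation}\label{eq:inner}
|h(z)|\le C_{s,\eta}\sqrt N\qquad\text{for }1-|z|\ge2^{-N}.
\end{equation}

\textbf{Step 2.} We majorize $|\Re h|$ by a function with small Laplacian. Put
\[
U:=\Re h,\qquad V:=\tau(1+\ell),\qquad\varphi:=\sqrt{U^2+V^2}.
\]
Since $U$ is harmonic and $|\partial U|=|h'|/2$,
\[
\partial\dbar\varphi=\frac V\varphi\,\partial\dbar V+\frac{|U\partial V-V\partial U|^2}{\varphi^3}
\le\partial\dbar V+\frac{|\partial V|^2+|h'|^2/4}{V}.
\]
By \eqref{eq:bloch} it follows that
\[
(1-|z|^2)^2\partial\dbar\varphi\le\tau+\frac{\tau^2+\tau^2(1+\ell)}{\tau(1+\ell)}\le3\tau=\frac s2 .
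\]
So Lemma \ref{lem:dbar} applies to $\varrho=e^{2\varphi}(1-|z|^2)^{2s-1}$, with a constant independent of $N$.

\textbf{Step 3.} We construct the multiplier. Let $P\ne0$ be a polynomial. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le 4\cdot2^N$, such that $\chi=1$ for $1-|z|\ge2^{1-N}$ and $\chi=0$ for $1-|z|\le2^{-N}$. Let $u$ solve $\dbar u=P\,\dbar\chi$ as in Lemma \ref{lem:dbar}. Then $Q:=\chi P-u$ is holomorphic and $\int|Q|^2\varrho\,dA<\infty$. Since $\varphi\ge0$ and $|e^h|\le e^\varphi$, both $Q$ and $Qe^h$ belong to $\A$.

On the support of $\dbar\chi$ we have $\ell\le N\log2$. Together with \eqref{eq:inner} this gives $e^{2\varphi}\le e^{2V+2|U|}\le2^{sN/3}e^{O(\sqrt N)}$ there. The integral of $(1-|z|^2)^{2s-1}$ over this support is $O(2^{-2sN})$, and $(1-|z|^2)|\dbar\chi|$ is bounded independently of $N$. Hence
\[
\int_\D|u|^2(1-|z|^2)^{2s-1}dA\le\int_\D|u|^2\varrho\,dA\le2^{-5sN/3}e^{O(\sqrt N)}\longrightarrow0
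\qquad(N\to\infty).
\]
Also $\chi P\to P$ in the weighted norm, so $Q\to P$ in $\A$. Given a nonempty open set $\mathcal U\subset\A$, we choose $P\in\mathcal U$ and then $N$ so large that $Q\in\mathcal U$ and $Q\not\equiv0$. The functions $Q$ and $Qe^h$ are linearly independent because $h$ is not constant.

\textbf{Step 4.} By \eqref{eq:real}, $e^h$ is real on $T$. For all $p,q\in\C$ the functions
\[
F:=Q\,(p+qe^h),\qquad G:=Q\,(\bar p+\bar qe^h)
\]
therefore satisfy $|F|=|G|$ on $T$. For $p=1$ and $q=\i\varepsilon$, with $\varepsilon>0$ small, they are linearly independent and lie in $\mathcal U$.

Finally, $\langle F,G\rangle$ is a homogeneous quadratic polynomial in $(p,q)\in\C^2$, so it vanishes at some $(p,q)\ne(0,0)$. For this choice $F$ and $G$ are nonzero and orthogonal. (A related reduction to orthogonal pairs appears in \cite{FOPT}.)
\end{proof}

\begin{remark}
For $p=1$ and $q=\i$, the quotient $F/G$ is close to $1$ where $\Re h$ is very negative and close to $-1$ where $\Re h$ is very positive. The two signals thus nearly agree up to a phase that depends on the region, which is the ambiguity singled out in \cite{ADGY}. The difference of their squared moduli is $-4|Q|^2\Im e^h$, and Step 1 places every sampling point on its zero set.
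\end{remark}

\end{document}
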